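\documentclass[a4paper,12pt,reqno,oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\G{\mathcal{G}}
\def\U{\mathcal{U}}
\def\x{\times}
\def\but{\setminus}
\def\eps{\varepsilon}
\def\phi{\varphi}
\renewcommand{\:}{\colon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Bimorphisms are invertible]{Bimorphisms in pro-homotopy and proper homotopy are invertible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
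A category is balanced if every morphism that is both a monomorphism and an epimorphism is invertible.
Dyer and Roitberg proved that the homotopy category $H_0$ of pointed connected CW complexes is balanced.
Dydak and Ruiz del Portal asked whether this persists in pro-homotopy and in proper homotopy, where
Whitehead's theorem fails.

We show that it does: pro-$H_0$, its subcategory of towers, and the proper homotopy category of locally
compact spaces are all balanced. No hypothesis on dimension or movability is needed.

The reason is a descent theorem: every epimorphism in the homotopy category of topological spaces is
the coequalizer of its homotopy kernel pair. This comes from a two-valued form of the intermediate
value theorem, which is proved by a cancellation argument for words.
\end{abstract}

\maketitle

\section{Introduction}

A morphism is called a {\it bimorphism} if it can be cancelled on both sides, that is, if it is a monomorphism
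and an epimorphism. A category is {\it balanced} if all of its bimorphisms are isomorphisms.

Let $H_0$ be the homotopy category of pointed connected CW complexes. Dyer and Roitberg \cite{DyR} proved
that $H_0$ is balanced. Dydak \cite{Dy} gave a short proof, and Mukherjee \cite{Mu} obtained an equivariant
version. For CW complexes it is enough to show that a bimorphism induces isomorphisms of homotopy
groups, because Whitehead's theorem does the rest.

\subsection{Pro-homotopy}
Shape theory and the theory of ends work with inverse systems of complexes. These form the category
pro-$H_0$, and inverse sequences form its full subcategory $\tow(H_0)$. In these categories homotopy groups do
not detect isomorphisms.

\begin{example}\label{adams}
Let $M$ be a mod $p$ Moore space of sufficiently high dimension, where $p$ is an odd prime, and let $q=2p-2$.
Adams \cite{Ad} constructed a map $\Sigma^qM\to M$ such that all compositions in the tower
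$M\leftarrow\Sigma^qM\leftarrow\Sigma^{2q}M\leftarrow\cdots$ are essential. This tower is not isomorphic to a point.
But its terms are more and more highly connected, so all of its homotopy pro-groups vanish.
\end{example}

In 1999 Dydak and Ruiz del Portal \cite{DR1} raised the question of whether the pro-homotopy, shape and proper
homotopy categories are balanced. They proved that a bimorphism $X\to Y$ of $\tow(H_0)$ is invertible if $Y$ is
movable. In \cite{DR2} they extended this to bimorphisms of pro-$H_0$ with sequentially movable $Y$.
We know of no later progress on the question.

Our main result removes these hypotheses (see Theorems \ref{pro-unpointed} and \ref{pro-pointed}).

\begin{maintheorem}\label{thA}
The categories pro-$H_0$ and $\tow(H_0)$ are balanced. The same is true if $H_0$ is replaced by the unpointed
homotopy category of all topological spaces, or by that of CW complexes.
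\end{maintheorem}

This is not a formal consequence of the Dyer--Roitberg theorem. Dydak and Ruiz del Portal also asked
\cite[\S1]{DR2} whether pro-$\C$ is balanced for every balanced category $\C$ with direct sums and weak pushouts.
Example \ref{abstract} shows that the answer is negative, even for complete and cocomplete $\C$.

\subsection{Proper homotopy}
The inverse mapping telescope of the tower in Example \ref{adams} shows that the same difficulty arises at the ends of
infinite-dimensional polyhedra. Nevertheless, we have the following (see Theorem \ref{proper}).

\begin{maintheorem}\label{thB}
The proper homotopy category of locally compact Hausdorff spaces is balanced. So are its full subcategories of
separable metrizable spaces and of polyhedra.
\end{maintheorem}

We do not settle the remaining part of the question, which concerns the shape category (see \S\ref{discussion}).

\subsection{Descent}
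Both theorems are proved by constructing an inverse directly. For a map $f\:X\to Y$ let $K(f)$ be the homotopy
pullback of $f$ with itself, and let $k_0,k_1\:K(f)\to X$ be the projections. If a map $v\:X\to T$ factors through
$f$ up to homotopy, then $vk_0\simeq vk_1$. To conclude the converse one usually needs an infinite sequence of
coherence conditions on this homotopy. For epimorphisms none of them is needed (see Corollary \ref{regular}).

\begin{maintheorem}\label{thC}
Let $f\:X\to Y$ be an epimorphism in the homotopy category of topological spaces.

(a) $f$ is the coequalizer of $k_0$ and $k_1$ in this category.

(b) $Y$ is the union of two open sets over each of which $f$ has a homotopy section.
\end{maintheorem}

Part (b) explains part (a): a cover by two sets has no triple intersections.

\subsection{Two-valued selections}
The two sets come from the intermediate value theorem. Let $I=[0,1]$, and let $\U$ be the space of all continuous
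functions $u\:I\to[-1,1]$ with $u(0)=-1$ and $u(1)=1$, with the supremum metric. An approximate zero of $u$ cannot be
chosen continuously in $u$. But for every $\eps>0$ there are two continuous functions $\phi_0,\phi_1\:\U\to I$ such that
\[\min\big(|u(\phi_0(u))|,\,|u(\phi_1(u))|\big)<\eps\quad\text{for all }u\in\U.\]
We need a stronger statement, Theorem \ref{selection}, which also deforms the pair $(\phi_0,\phi_1)$ to a constant once an
auxiliary zero is adjoined. This deformation is what makes the glued map restrict correctly to $X$.

The proof records the sign changes of $u$ by a word, as in James' model for loops on a suspension \cite{Ja}.
Its algebraic part (Lemma \ref{frames}) adapts the familiar argument that simplicial and cosimplicial groups are fibrant
\cite[X.4.9]{BK}; it is known that this type of argument needs only a Mal'cev operation \cite{CKP}.
Sets separating the two ends of a cylinder over a graph were studied by Hoehn and Oversteegen \cite{HO}. Their simple
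folds are a geometric relative of the Mal'cev operation, but we do not use their results.

\section{Background: Monomorphisms and epimorphisms}

\subsection{Kernel and cokernel pairs}
Let $f\:X\to Y$ be a map. Its {\it homotopy kernel pair} is the space
\[K(f)=\{(x,\omega,x')\in X\x Y^I\x X\mid\omega(0)=f(x),\ \omega(1)=f(x')\}\]
with the two projections $k_0,k_1$ to $X$. We have $fk_0\simeq fk_1$. Conversely, any maps $a,b\:Z\to X$ with
$fa\simeq fb$ are of the form $a=k_0j$, $b=k_1j$ for some $j\:Z\to K(f)$.

The {\it homotopy cokernel pair} is the double mapping cylinder
\[D(f)=\big(Y\x\{0,1\}\sqcup X\x I\big)\big/\big((x,i)\sim(f(x),i)\text{ for }i=0,1\big)\]
with the two inclusions $i_0,i_1\:Y\to D(f)$. We have $i_0f\simeq i_1f$. Let $r\:D(f)\to Y$ be the projection, and let
$\eta\:D(f)\to[-1,1]$ be the height function, which equals $2t-1$ on $X\x\{t\}$, equals $-1$ on $i_0(Y)$ and equals $1$
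on $i_1(Y)$. Thus $\eta^{-1}\big((-1,1)\big)=X\x(0,1)$.

If $X$ and $Y$ have the homotopy type of CW complexes, then so do $D(f)$ and $K(f)$; for the latter see \cite{Mi}.

\subsection{Pro-categories}
Let $\C$ be a category. Every morphism of pro-$\C$ is isomorphic to a level morphism
$f=(f_\alpha)\:(X_\alpha,p^\beta_\alpha)\to(Y_\alpha,q^\beta_\alpha)$, and every morphism of $\tow(\C)$ is isomorphic
to a level morphism of towers. By Morita's lemma, $f$ is invertible if and only if for each $\alpha$ there are
$\beta\ge\alpha$ and $g\:Y_\beta\to X_\alpha$ with $gf_\beta=p^\beta_\alpha$ and $f_\alpha g=q^\beta_\alpha$.
See \cite{MS} or \cite[\S2]{DR2} for these facts.

The next lemma is due to Dydak and Ruiz del Portal \cite[\S\S2--3]{DR2}. We include its short proof.

\begin{lemma}\label{pro}
Suppose that $\C$ has coproducts, and let $f$ be a level morphism of pro-$\C$ or of $\tow(\C)$.

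(a) If $f$ is an epimorphism and $a,b\:Y_\alpha\to T$ satisfy $af_\alpha=bf_\alpha$, then
$aq^\beta_\alpha=bq^\beta_\alpha$ for some $\beta\ge\alpha$.

(b) If $f$ is a monomorphism, then for each $\alpha$ there is a $\beta\ge\alpha$ such that for all
$a,b\:T\to X_\beta$ in $\C$, the equality $f_\beta a=f_\beta b$ implies $p^\beta_\alpha a=p^\beta_\alpha b$.

(c) Suppose that $f$ is an epimorphism, and that for each $\alpha$ there are $\beta\ge\alpha$ and
$g\:Y_\beta\to X_\alpha$ with $gf_\beta=p^\beta_\alpha$. Then $f$ is invertible.
\end{lemma}

\begin{proof}[Proof. (a)]
The morphisms $Y\to T$ represented by $a$ and $b$ agree after composition with $f$. Hence they are equal.
\end{proof}

\begin{proof}[(b)]
Suppose that for each $\beta\ge\alpha$ there is a pair $a_\beta,b_\beta\:T_\beta\to X_\beta$ violating the assertion.
The coproducts $S_\beta=\coprod_{\gamma\ge\beta}T_\gamma$ and their natural inclusions form an inverse system $S$, which is
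a tower if $X$ is. The morphisms $p^\gamma_\beta a_\gamma$ and $p^\gamma_\beta b_\gamma$ define level morphisms
$a,b\:S\to X$ with $fa=fb$. Hence $a=b$, so the two morphisms $S_\beta\to X_\alpha$ agree for some $\beta$.
Restricting them to $T_\beta$, we get a contradiction.
\end{proof}

\begin{proof}[(c)]
We have $f_\alpha gf_\beta=q^\beta_\alpha f_\beta$. By (a), $f_\alpha gq^\gamma_\beta=q^\gamma_\alpha$ for some
$\gamma\ge\beta$. Also $gq^\gamma_\beta f_\gamma=p^\gamma_\alpha$. So Morita's lemma applies.
\end{proof}

\subsection{A balanced category whose pro-category is not balanced}
The following example is not used later.

\begin{example}\label{abstract}
Let an object of $\C$ be a diagram of sets
\[B_n\xleftarrow{\ s\ }A_n\xrightarrow{\ t\ }A_{n+1}\qquad(n\ge0)\]
in which $s(a)=s(a')$ implies $t(a)=t(a')$. Morphisms are maps of diagrams. This is a many-sorted quasivariety, so it is
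complete and cocomplete, its monomorphisms are injective, and its bijective morphisms are invertible.

Let us check that epimorphisms are surjective. Suppose that $f\:X\to Y$ is not. Let $n$ be the least index such that
$A_n(Y)$ or $B_n(Y)$ is not covered by $f$, and let $\chi$ be the characteristic function of the complement of the image.
Define an object $T$ as follows. Let $A_n(T)=\{0,1\}^2$ and $B_n(T)=\{0,1\}$, with $s$ the second projection. Let all other
sets be singletons, and if $n>0$, let $t$ send $A_{n-1}(T)$ to $(0,0)$. One morphism $Y\to T$ is zero on $A_n$ and $B_n$.
Another is given by $a\mapsto\big(\chi(a),\chi(s(a))\big)$ and $b\mapsto\chi(b)$; it commutes with $t$ by the minimality
of $n$. These morphisms are different, but agree after composition with $f$. Thus $\C$ is balanced.

Now let $Y_k$ be the object in which $A_n$ is empty for $n<k$ and all other sets are singletons. Let $X$ be the object in
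which every $A_n$ is empty and every $B_n$ is a singleton. The inclusions $X\subset Y_{k+1}\subset Y_k$ define a monomorphism
from $X$ to the tower $(Y_k)$. By the defining implication, two morphisms out of $Y_k$ that agree on $X$ also agree on
$Y_{k+1}$. So this monomorphism is an epimorphism of pro-$\C$. It is not invertible, since no $Y_k$ maps to $X$.
\end{example}

\section{Frames in groupoids}

\subsection{Frames}
We compose the morphisms of a groupoid from left to right, like paths. A {\it marked groupoid} is a groupoid with a chosen
morphism $c(x,y)\:x\to y$ for each ordered pair of objects. A functor is {\it marked} if it preserves the chosen morphisms.

A {\it frame} in a groupoid is a family of morphisms $\kappa(x,y)\:x\to y$, one for each ordered pair of objects, such that
\[\kappa(x,y)\,\kappa(y,z)=\kappa(x,z).\]
In particular, $\kappa(x,x)=1$ and $\kappa(y,x)=\kappa(x,y)^{-1}$. We say that a functor $\Phi$ {\it takes} a frame $\kappa$
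{\it to} a frame $\kappa'$ if $\Phi\kappa(x,y)=\kappa'(\Phi x,\Phi y)$ for all $x$ and $y$. Here $\Phi$ need not be injective
or surjective on objects.

Given an object $o$ and morphisms $m(y)\:o\to y$ for all objects $y$, the formula $(x,y)\mapsto m(x)^{-1}m(y)$ defines a frame.
For frames $\kappa,\lambda,\mu$ let $[\kappa,\lambda,\mu]_o$ be the frame defined in this way by
\[m(y)=\kappa(o,y)\,\lambda(o,y)^{-1}\,\mu(o,y).\]
This operation satisfies the Mal'cev identities
\begin{equation}\label{malcev}
[\kappa,\kappa,\mu]_o=\mu,\qquad[\kappa,\lambda,\lambda]_o=\kappa.
\end{equation}
If $\Phi$ takes $\kappa,\lambda,\mu$ to $\kappa',\lambda',\mu'$, then it takes $[\kappa,\lambda,\mu]_o$ to
$[\kappa',\lambda',\mu']_{\Phi o}$.

\subsection{The frame of a word}
By a {\it word} we mean a sequence of objects $w=(x_0,\dots,x_n)$ of odd length, so that $n$ is even. For $0\le i<n$ let
$\partial_iw$ be the word obtained by deleting $x_i$ and $x_{i+1}$.

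\begin{lemma}\label{frames}
One can assign a frame $\kappa_w$ to every word $w$ in every marked groupoid so that

(a) each marked functor $\Phi$ takes $\kappa_w$ to $\kappa_{\Phi w}$;

(b) if $x_j=x_{j+1}$, then $\kappa_w=\kappa_{\partial_jw}$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ let $\kappa_{(x_0)}(x,y)=c(x_0,x)^{-1}c(x_0,y)$.

Let $n\ge2$. For $0\le i<n$ let $w^i$ be the word obtained from $w$ by replacing $x_{i+1}$ with $x_i$. Define frames
$\kappa^0_w,\dots,\kappa^n_w$, simultaneously for all words of length $n+1$, by
\[\kappa^0_w=\kappa_{(x_0)},\qquad
\kappa^{i+1}_w=\big[\kappa^i_w,\ \kappa^i_{w^i},\ \kappa_{\partial_iw}\big]_{x_0},\]
and let $\kappa_w=\kappa^n_w$. Each step commutes with marked functors, which gives (a). To get (b), we prove by induction
on $i$ that
\begin{equation}\label{step}
\kappa^i_w=\kappa_{\partial_jw}\quad\text{whenever $j<i$ and $x_j=x_{j+1}$.}
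\end{equation}
For $i=0$ there is nothing to prove. Assume \eqref{step} for $i$, and let $x_j=x_{j+1}$ with $j\le i$.

If $j=i$, then $w^i=w$. So $\kappa^{i+1}_w=\kappa_{\partial_iw}$ by the first identity in \eqref{malcev}.

If $j<i$, then $w$ and $w^i$ have the same entries in positions $j$ and $j+1$. Hence \eqref{step} applies to both, and
\[\kappa^{i+1}_w=\big[\kappa_{\partial_jw},\ \kappa_{\partial_j(w^i)},\ \kappa_{\partial_iw}\big]_{x_0}.\]
By the second identity in \eqref{malcev}, it remains to show that $\kappa_{\partial_j(w^i)}=\kappa_{\partial_iw}$.
If $j=i-1$, the words $\partial_j(w^i)$ and $\partial_iw$ coincide: both arise from $w$ by replacing the three entries
$x_{i-1},x_i,x_{i+1}$ with the single entry $x_{i-1}=x_i$. If $j\le i-2$, then $\partial_j(w^i)$ has equal entries in positions
$i-2$ and $i-1$, while $\partial_iw$ has equal entries in positions $j$ and $j+1$. In both cases, deleting this pair yields
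$\partial_j\partial_iw$. So the two frames coincide by (b) for words of length $n-1$.
\end{proof}

\section{The selection theorem}

\subsection{Crosses}
For a nonempty open set $W\subset\R$ let
\[C(W)=(W\x\R)\cup(\R\x W).\]
This is a connected open subset of the plane, so it is aspherical.

We associate with $W$ a marked groupoid $\G(W)$. Its objects are the components of $W$. A morphism $x\to y$ is a homotopy
class of maps of triples
\[(I,0,1)\to\big(C(W),\ x\x x,\ y\x y\big).\]
Since the sets $x\x x$ are convex, these classes form a groupoid, and for each $s\in x$ the automorphism group of $x$ is
$\pi_1\big(C(W),(s,s)\big)$. To define $c(x,y)$, pick $s\in x$ and $t\in y$, and take the broken line with vertices $(s,s)$,
$(s,t)$, $(t,t)$. It lies in $C(W)$, and its class does not depend on $s$ and $t$. An inclusion $W\subset W'$ induces
a marked functor $\G(W)\to\G(W')$.

\subsection{Two approximate zeros}
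Fix $\eps\in(0,1]$. For $u\in\U$ let
\[W(u)=\{t\in I\mid|u(t)|<\eps\},\qquad W^+(u)=W(u)\cup(-\infty,0).\]
Note that $W(u)\subset(0,1)$. The ray $(-\infty,0)$ plays the role of the auxiliary zero.

\begin{theorem}\label{selection}
There is a homotopy $\phi^s=(\phi^s_0,\phi^s_1)\:\U\to\R^2$, $s\in I$, such that for all $u\in\U$

(i) $\phi^s(u)\in C\big(W^+(u)\big)$ for each $s$;

(ii) $\phi^0(u)\in I\x I$;

(iii) $\phi^1(u)=(-1,-1)$.
\end{theorem}

By (i) and (ii), at least one coordinate of $\phi^0(u)$ lies in $W(u)$.

\begin{proof}
Since $\U$ is metrizable, it has a locally finite cover by nonempty open sets $V_a$ of diameter less than $\eps/2$. Let $N$
be its nerve, with the weak topology. We identify a simplex with its set of vertices. Pick $u_a\in V_a$, and for each simplex
$\sigma$ of $N$ let
\[W_\sigma=\bigcup_{a\in\sigma}\{t\in I\mid|u_a(t)|<\eps/2\}.\]
This is a nonempty open subset of $(0,1)$. Clearly $W_\tau\subset W_\sigma$ for $\tau\subset\sigma$, and
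\begin{equation}\label{carrier}
W_\sigma\subset W(u)\quad\text{for each }u\in\bigcap_{a\in\sigma}V_a.
\end{equation}

{\it Step 1: Words.}
If $a,b\in\sigma$, then $\|u_a-u_b\|<\eps$, while $|u_a|$ and $|u_b|$ are at least $\eps/2$ outside $W_\sigma$. So all $u_a$
with $a\in\sigma$ have the same sign at each point of $I\but W_\sigma$. This defines a continuous function
$\sgn\:I\but W_\sigma\to\{\pm1\}$ with $\sgn(0)=-1$ and $\sgn(1)=1$. It is compatible with passing to faces of $\sigma$.

Call a component $(s,t)$ of $W_\sigma$ {\it crossing} if $\sgn(s)\ne\sgn(t)$. The sets $\sgn^{-1}(1)$ and $\sgn^{-1}(-1)$ are
compact and disjoint, so there are only finitely many crossing components. Between any two points of opposite signs there is
a crossing component: take a closest pair of points of opposite signs in the closed interval that they span. It follows that
the number of crossing components between two points of $I\but W_\sigma$ is odd if and only if these points have opposite signs.
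In particular, the list $w_\sigma$ of all crossing components, read from left to right, has odd length. So it is a word
in $\G(W_\sigma)$.

Let $\tau\subset\sigma$. The endpoints of a component $x$ of $W_\sigma$ lie outside $W_\tau$. Hence $x$ contains a block of
consecutive letters of $w_\tau$, possibly empty, and the length of this block is odd if and only if $x$ is crossing. Therefore
\begin{equation}\label{reduce}
\begin{gathered}
\text{the image of $w_\tau$ in $\G(W_\sigma)$ reduces to $w_\sigma$}\\
\text{by deleting pairs of equal adjacent letters.}
\end{gathered}
\end{equation}

{\it Step 2: Frames.}
Let $N^+$ be the cone over $N$ with a new vertex $o$. Let $W_{\{o\}}=(-\infty,0)$, and for each simplex $\sigma$ of $N$ let
\[W_{\sigma\cup\{o\}}=W_\sigma\cup(-\infty,0),\qquad w_{\sigma\cup\{o\}}=w_\sigma.\]
The components of $W_\sigma$ remain components of the larger set, so \eqref{reduce} holds for all simplexes of $N^+$ other
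than $\{o\}$. For each such simplex $\sigma$ let $\kappa_\sigma$ be the frame in $\G(W_\sigma)$ assigned to $w_\sigma$ by
Lemma \ref{frames}. Let $\kappa_{\{o\}}$ be the only frame in the one-object groupoid $\G(W_{\{o\}})$.

For all simplexes $\tau\subset\sigma$ of $N^+$,
\begin{equation}\label{compatible}
\text{the functor $\G(W_\tau)\to\G(W_\sigma)$ takes $\kappa_\tau$ to $\kappa_\sigma$.}
\end{equation}
Indeed, for $\tau=\{o\}$ this says only that $\kappa_\sigma(x,x)=1$. For other $\tau$ it follows from \eqref{reduce} and
Lemma \ref{frames}.

{\it Step 3: A carried map.}
We construct a map $\psi\:N^+\to\R^2$ with $\psi(\sigma)\subset C(W_\sigma)$ for each closed simplex $\sigma$.
For each vertex $a$ pick $t_a\in W_{\{a\}}$, with $t_o=-1$, and let $\psi(a)=(t_a,t_a)$. Write $[a]$ for the component of $t_a$
in whichever set $W_\sigma$ is being considered. Map each edge $\{a,b\}$ to a path in $C(W_{\{a,b\}})$ from $\psi(a)$ to $\psi(b)$
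that represents $\kappa_{\{a,b\}}([a],[b])$.

By \eqref{compatible}, the boundary of a triangle $\sigma=\{a,b,c\}$ is mapped to a loop representing
\[\kappa_\sigma([a],[b])\ \kappa_\sigma([b],[c])\ \kappa_\sigma([c],[a])=1.\]
So $\psi$ extends over $\sigma$ with values in $C(W_\sigma)$. It then extends over the simplexes of higher dimension, one
skeleton at a time, because each $C(W_\sigma)$ is aspherical.

{\it Step 4: The homotopy.}
Let $\nu\:\U\to N$ be the map given by a partition of unity subordinate to the cover. Locally it takes values in a finite
subcomplex, and $\nu(u)$ lies in the simplex $\{a\mid u\in V_a\}$. Let
\[\psi^s(u)=\psi\big((1-s)\nu(u)+s\,o\big).\]
This homotopy satisfies (iii), and it satisfies (i) by \eqref{carrier}. Moreover, one of the coordinates of $\psi^0(u)$ lies in
$W(u)$. Let $\rho\:\R^2\to I\x I$ be the coordinatewise nearest point retraction. The linear homotopy from $\rho\psi^0$ to $\psi^0$
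does not move a coordinate that lies in $W(u)$, so it also satisfies (i). This linear homotopy followed by $\psi^s$ is the
required $\phi^s$.
\end{proof}

\section{Descent}

\subsection{Gluing}
Let $Y$ be any topological space, and let $y\mapsto u_y$ be a map $Y\to\U$. Let
\[W=\{(y,t)\in Y\x I\mid|u_y(t)|\le\tfrac12\}.\]
Given also a map $f\:X\to Y$, let $E=W\sqcup X$. Let $\pi\:E\to Y$ be the projection on $W$ and $f$ on $X$. Finally, let
\[Z=\{(z_0,z_1)\in E\x E\mid\pi(z_0)=\pi(z_1)\},\]
with the projections $\pr_0,\pr_1\:Z\to E$.

\begin{lemma}\label{gluing}
(a) $Y$ is the union of two open sets over each of which $\pi|_W$ has a section.

(b) If a map $e\:E\to T$ satisfies $e\pr_0\simeq e\pr_1$, then there is a map $g\:Y\to T$ with $gf\simeq e|_X$.

(c) Suppose in (b) that $X$, $Y$, $T$ are locally compact Hausdorff, and that $f$, $e$ and the given homotopy are proper.
Then $g$ and the homotopy $gf\simeq e|_X$ can be chosen to be proper.
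\end{lemma}

\begin{proof}[Proof. (a)]
Let $\phi^s$ be given by Theorem \ref{selection} with $\eps=\frac12$. Take the sets of those $y$ for which
$|u_y(\phi^0_i(u_y))|<\frac12$, where $i=0,1$, and the sections $y\mapsto\big(y,\phi^0_i(u_y)\big)$.
\end{proof}

\begin{proof}[(b)]
Define $\ell\:\U\x\R\to[0,\infty)$ by
\[\ell(u,t)=\begin{cases}-t&\text{if }t\le0,\\
\max\big(0,\frac12-|u(t)|\big)&\text{if }0\le t\le1,\\
0&\text{if }t\ge1.\end{cases}\]
This function is continuous, and $\ell(u,t)>0$ if and only if $t\in W^+(u)$.

Let $B=Y\sqcup(X\x I)$. Define a map $b\mapsto\big(y(b),s(b)\big)$ from $B$ to $Y\x I$ by $y\mapsto(y,0)$ and
$(x,s)\mapsto(f(x),s)$. For $i=0,1$ let
\[t_i(b)=\phi_i^{s(b)}\big(u_{y(b)}\big),\qquad\ell_i(b)=\ell\big(u_{y(b)},t_i(b)\big),\qquad O_i=\{b\in B\mid\ell_i(b)>0\}.\]
By Theorem \ref{selection}(i), $\ell_0+\ell_1>0$ everywhere. So $h=\ell_1/(\ell_0+\ell_1)$ is a continuous function $B\to I$,
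with $O_0=\{h<1\}$ and $O_1=\{h>0\}$.

The function $t_i$ does not vanish on $O_i$, and by Theorem \ref{selection}(ii) it can be negative only on $X\x I$. Hence we
obtain a continuous map $\sigma_i\:O_i\to E$ by setting
\[\sigma_i(b)=\begin{cases}\big(y(b),t_i(b)\big)\in W&\text{if }t_i(b)>0,\\
x\in X&\text{if }t_i(b)<0\text{ and }b=(x,s).\end{cases}\]
In both cases $\pi\sigma_i(b)=y(b)$. So $(\sigma_0,\sigma_1)$ maps $O_0\cap O_1$ into $Z$.

Let $H\:Z\x I\to T$ be a homotopy from $e\pr_0$ to $e\pr_1$. Define $G\:B\to T$ by
\[G(b)=\begin{cases}e\sigma_0(b)&\text{if }h(b)\le\frac13,\\
H\big((\sigma_0(b),\sigma_1(b)),\,3h(b)-1\big)&\text{if }\frac13\le h(b)\le\frac23,\\
e\sigma_1(b)&\text{if }h(b)\ge\frac23,\end{cases}\]
and let $g=G|_Y$. By Theorem \ref{selection}(ii), $G(x,0)=gf(x)$. By Theorem \ref{selection}(iii),
$G(x,1)=H\big((x,x),\frac12\big)$. The latter map is homotopic to $x\mapsto H\big((x,x),0\big)=e(x)$.
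\end{proof}

\begin{proof}[(c)]
Let $L\subset T$ be compact. If $G(b)\in L$, then $y(b)$ lies in the image in $Y$ of one of the compact sets $e^{-1}(L)$ and
$H^{-1}(L)$. Since $f$ is proper, so is $b\mapsto y(b)$. Hence the closed set $G^{-1}(L)$ is compact. Thus $G$ is proper.
The last homotopy in the proof of (b) is the restriction of $H$ to a closed subset, so it is proper as well.
\end{proof}

\subsection{The descent theorem}
For use with inverse systems we state the result for a square rather than for a single map.

\begin{theorem}\label{descent}
Let $f\:X\to Y$, $f'\:X'\to Y'$, $p\:X'\to X$, $q\:Y'\to Y$ and $v\:X\to T$ be maps of topological spaces with
$fp\simeq qf'$. Suppose that
\[i_0q\simeq i_1q\:Y'\to D(f)\qquad\text{and}\qquad vk_0\simeq vk_1\:K(f)\to T.\]
Then there is a map $g\:Y'\to T$ with $gf'\simeq vp$.
\end{theorem}

\begin{proof}
Let $\Theta\:Y'\x I\to D(f)$ be a homotopy from $i_0q$ to $i_1q$. The formula $u_y(t)=\eta\Theta(y,t)$ defines a map $Y'\to\U$.
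Form $W$, $E=W\sqcup X'$, $\pi\:E\to Y'$ and $Z$ from this map and $f'$, as in Lemma \ref{gluing}.

We have $\Theta(W)\subset X\x[\frac14,\frac34]$. Let $d\:E\to X$ be the first coordinate of $\Theta$ on $W$, and let it be $p$
on $X'$. For $(y,t)\in W$ we have $r\Theta(y,0)=q(y)$ and $r\Theta(y,t)=fd(y,t)$. So
\begin{equation}\label{slide}
\big((y,t),s\big)\mapsto r\Theta(y,st)
\end{equation}
is a homotopy from $q\pi|_W$ to $fd|_W$. Together with $qf'\simeq fp$, this gives $q\pi\simeq fd$ on all of $E$.

Since $\pi\pr_0=\pi\pr_1$, we get $fd\pr_0\simeq fd\pr_1$. Hence the pair $(d\pr_0,d\pr_1)$ factors through $K(f)$, and
therefore $vd\pr_0\simeq vd\pr_1$. Now apply Lemma \ref{gluing}(b) to $e=vd$.
\end{proof}

\begin{corollary}\label{regular}
Let $f\:X\to Y$ be an epimorphism in the homotopy category of topological spaces.

(a) Every map $v\:X\to T$ with $vk_0\simeq vk_1$ is homotopic to $gf$ for some $g\:Y\to T$, which is unique up to homotopy.

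(b) $Y$ is the union of two open sets over each of which $f$ has a homotopy section.

(c) If $f$ is also a monomorphism, then it is a homotopy equivalence.
\end{corollary}

\begin{proof}
Since $i_0f\simeq i_1f$, we have $i_0\simeq i_1$. So Theorem \ref{descent} applies with $f'=f$ and with $p$ and $q$ the
identity maps. This gives the existence in (a), and the uniqueness holds since $f$ is an epimorphism.

For (b), compose the two sections given by Lemma \ref{gluing}(a) with $d|_W$, and use the homotopy \eqref{slide}.

In (c) we have $k_0\simeq k_1$, so (a) with $v=\id_X$ gives $gf\simeq\id_X$. Then $fgf\simeq f$, whence $fg\simeq\id_Y$.
\end{proof}

\begin{example}
The number two in (b) cannot be lowered. The collapse of the $1$-skeleton $S^1\x S^1\to S^2$ is an epimorphism by the Puppe
sequence, since the attaching map of the top cell becomes null-homotopic after suspension. It has no homotopy section, since
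$\pi_2(S^1\x S^1)=0$.
\end{example}

\section{Bimorphisms}

\subsection{Unpointed systems}

\begin{theorem}\label{pro-unpointed}
Let $\C$ be the homotopy category of all topological spaces or of CW complexes. Then pro-$\C$ and $\tow(\C)$ are balanced.
\end{theorem}

\begin{proof}
In the second case we may enlarge $\C$ to the equivalent category of spaces of CW homotopy type. Then in both cases $\C$ has
coproducts and is closed under the constructions $K$ and $D$.

Let $f=(f_\alpha)$ be a level bimorphism, and fix $\alpha$. Choose $\beta$ as in Lemma \ref{pro}(b). Then
$p^\beta_\alpha k_0\simeq p^\beta_\alpha k_1$ on $K(f_\beta)$. By Lemma \ref{pro}(a), there is a $\gamma\ge\beta$ such that
$i_0q^\gamma_\beta\simeq i_1q^\gamma_\beta$ in $D(f_\beta)$. Apply Theorem \ref{descent} to the square formed by $f_\beta$,
$f_\gamma$, $p^\gamma_\beta$ and $q^\gamma_\beta$, with $v=p^\beta_\alpha$. We get a map $g\:Y_\gamma\to X_\alpha$ with
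$gf_\gamma\simeq p^\gamma_\alpha$. By Lemma \ref{pro}(c), $f$ is invertible.
\end{proof}

\subsection{Pointed connected systems}
Monomorphisms of pro-$H_0$ can be tested only on connected complexes, and $K(f_\beta)$ need not be connected. We get around
this by passing to a covering space.

\begin{theorem}\label{pro-pointed}
The categories pro-$H_0$ and $\tow(H_0)$ are balanced.
\end{theorem}

\begin{proof}
Let $f=(f_\alpha)$ be a level bimorphism, with all morphisms represented by pointed cellular maps. Fix $\alpha$, and choose
$\beta$ as in Lemma \ref{pro}(b); the coproducts in $H_0$ are wedges. For a pointed cellular map $m$ let $\bar D(m)$ be obtained
from $D(m)$ by collapsing the arc $*\x I$. It is a pointed connected CW complex, the collapse is a homotopy equivalence, and
$i_0m$ is pointed homotopic to $i_1m$ in $\bar D(m)$.

{\it Step 1: A covering.}
Let $\Gamma=\pi_1(Y_\beta)$, and let $A\subset\Gamma$ be the image of $\pi_1(X_\beta)$. By van Kampen's theorem,
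$\pi_1\big(\bar D(f_\beta)\big)=\Gamma*_A\Gamma$. The two inclusions of $\Gamma$ into this amalgam agree only on $A$. So by
Lemma \ref{pro}(a) there is a $\gamma\ge\beta$ such that $q^\gamma_\beta$ maps $\pi_1(Y_\gamma)$ into $A$.

Let $\hat Y\to Y_\beta$ be the pointed covering corresponding to $A$. The maps $f_\beta$ and $q^\gamma_\beta$ have pointed lifts
$\hat f\:X_\beta\to\hat Y$ and $\hat q\:Y_\gamma\to\hat Y$. A pointed homotopy $f_\beta p^\gamma_\beta\simeq q^\gamma_\beta f_\gamma$
lifts to a pointed homotopy $\hat fp^\gamma_\beta\simeq\hat qf_\gamma$.

{\it Step 2: The cokernel pair of $\hat f$.}
The maps $i_0\hat q,\,i_1\hat q\:Y_\gamma\to\bar D(\hat f)$ become pointed homotopic after composition with $f_\gamma$.
By Lemma \ref{pro}(a), there is a $\delta\ge\gamma$ such that the map $q=\hat qq^\delta_\gamma$ satisfies $i_0q\simeq i_1q$ in
$\bar D(\hat f)$, and hence also in $D(\hat f)$. Note that $\hat fp^\delta_\beta\simeq qf_\delta$.

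{\it Step 3: The kernel pair of $\hat f$.}
Since $\hat f$ is surjective on $\pi_1$, the space $K(\hat f)$ is path connected. We take $(*,\text{constant path},*)$ as its base
point. Let $j\:L\to K(\hat f)$ be a pointed CW approximation. It is a homotopy equivalence, because $K(\hat f)$ has CW homotopy type.
The maps $\hat fk_0j$ and $\hat fk_1j$ are pointed homotopic, and hence so are $f_\beta k_0j$ and $f_\beta k_1j$. By the choice
of $\beta$, we get $p^\beta_\alpha k_0j\simeq p^\beta_\alpha k_1j$. Therefore $p^\beta_\alpha k_0\simeq p^\beta_\alpha k_1$
on $K(\hat f)$.

{\it Step 4: The inverse.}
Apply Theorem \ref{descent} to the square formed by $\hat f$, $f_\delta$, $p^\delta_\beta$ and $q$, with $v=p^\beta_\alpha$.
We get a map $g\:Y_\delta\to X_\alpha$ and a free homotopy from $gf_\delta$ to $p^\delta_\alpha$. Let $\omega$ be the path traced
by the base point under this homotopy; it runs from $g(*)$ to $*$. By the homotopy extension property, $g$ is homotopic along
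$\omega$ to a pointed map $g'$. Then $g'f_\delta$ is homotopic to $p^\delta_\alpha$ along the null-homotopic loop
$\omega^{-1}\omega$. So these two maps are pointed homotopic. By Lemma \ref{pro}(c), $f$ is invertible.
\end{proof}

\subsection{Proper maps}
The space $K(f)$ is usually not locally compact. But it entered the proof of Theorem \ref{descent} only through the space $Z$,
which is locally compact in the proper setting.

\begin{theorem}\label{proper}
Every bimorphism in the proper homotopy category of locally compact Hausdorff spaces is a proper homotopy equivalence. The same
holds for the categories of locally compact separable metrizable spaces and of locally compact polyhedra.
\end{theorem}

\begin{proof}
Let $f\:X\to Y$ be a bimorphism. Since $f$ is proper, the quotient map defining $D(f)$ is perfect. Hence $D(f)$ is locally compact
Hausdorff, and $i_0$, $i_1$, $r$ and the standard homotopy $i_0f\simeq i_1f$ are proper. Since $f$ is an epimorphism, there is
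a proper homotopy $\Theta$ from $i_0$ to $i_1$.

Construct $W$, $E=W\sqcup X$, $Z$ and $d\:E\to X$ as in the proof of Theorem \ref{descent}, with $f'=f$ and with $p$ and $q$
the identity maps. The set $W$ is closed in $Y\x I$, and $Z$ is closed in $E\x E$. So $E$ and $Z$ are locally compact Hausdorff,
and $\pi$, $\pr_0$ and $\pr_1$ are proper. The homotopy \eqref{slide} is proper, since it is the composition of
$\big((y,t),s\big)\mapsto(y,st)$ with $r\Theta$. In particular $fd$ is proper, and hence so is $d$.

Thus $fd\pr_0$ and $fd\pr_1$ are properly homotopic. Since $f$ is a monomorphism, so are $d\pr_0$ and $d\pr_1$.
By Lemma \ref{gluing}(c) with $e=d$, there is a proper map $g\:Y\to X$ such that $gf$ is properly homotopic to $\id_X$.
Then $fgf$ is properly homotopic to $f$, and therefore $fg$ is properly homotopic to $\id_Y$.

The epimorphism property was used only for maps into $D(f)$, and the monomorphism property only for maps out of $Z$.
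If $X$ and $Y$ are separable and metrizable, then so are these two spaces. If $X$ and $Y$ are polyhedra, we may assume that $f$
is the inclusion of a closed subpolyhedron, by using the mapping cylinder of a proper simplicial approximation. Then
$D(f)=(Y\x\{0,1\})\cup(X\x I)$ is a closed subpolyhedron of $Y\x I$, and $\Theta$ can be chosen to be piecewise linear.
With this choice $W$, $E$ and $Z$ are polyhedra.
\end{proof}

\section{Discussion}\label{discussion}

The proofs above leave the following questions open.

\begin{enumerate}
\item Is the shape category of pointed connected spaces balanced?

This is the part of the question in \cite{DR1} that we have not answered. A monomorphism of the shape category is tested only on
spaces, while the proof of Lemma \ref{pro}(b) tests it on an inverse system that need not be associated with any space.
Partial positive results are given in \cite[\S9]{DR2}. The choice of test objects does matter: Mor\'on and Ruiz del Portal
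\cite{MR} showed that the shape category of pointed movable continua is not balanced.

\item Is every monomorphism in the homotopy category the equalizer of its homotopy cokernel pair?

This is the Eckmann--Hilton dual of Theorem \ref{thC}(a). Our proof cuts a homotopy along the preimage of a subspace, and we do
not see a dual of this step.

\item For which model categories is the homotopy category balanced?

Example \ref{abstract} suggests that no purely formal argument should be expected.
\end{enumerate}

\end{document}
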